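\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Rat}{Rat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

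\begin{document}

\title[Complete stabilization of Hurwitz--Frobenius potentials]
{Complete stabilization of the genus zero Hurwitz--Frobenius potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Basalaev proved that certain second derivatives of the genus zero
Hurwitz--Frobenius potentials stabilize as the pole orders grow, and that the
limit is the genus zero Whitham hierarchy. We prove that the whole potential
stabilizes. Let the pole orders and the indices of the flat coordinates be
integer polynomials in $n$. Then every Taylor coefficient is eventually a
polynomial in $n$, up to an explicit exponentially small term.

These polynomials form the potential of an infinite--dimensional
Dubrovin--Frobenius manifold, a Hurwitz space with poles of infinite order. Its
commuting PDEs have a Lax form and contain the Whitham hierarchy as a closed
subsystem. We also show that the rescaled potentials converge to an entire
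solution of the WDVV equation on $L^2[0,1]$.
\end{abstract}
\maketitle

\section{Introduction}

An integrable hierarchy can be attached to a Dubrovin--Frobenius manifold
through its bihamiltonian structure \cite{DZ}, through a Lax function
\cite{D,K}, or through a series of manifolds whose potentials stabilize
\cite{BDbN}. A.~Basalaev \cite{B} applied the last method to the genus zero
Hurwitz--Frobenius manifolds and obtained the Whitham hierarchy of
I.~Krichever. S.~Ma \cite{Ma} gave a second proof and extended it to open
potentials. In these results only a small part of the potential enters the
limit. In this note we find the limit of the entire potential.

\subsection*{Hurwitz--Frobenius manifolds}
For $K=(k_0,\dots,k_N)$ let $\HH_{0,K}$ be the space of rational functions
$\lambda(z)=z^{k_0}+O(z^{k_0-2})$ with further poles $q_1,\dots,q_N$ of orders
$k_1,\dots,k_N$. Let $F^K$ be its potential \cite[Lecture 5]{D}. The flat
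coordinates $s_{i,\gamma}$ are the first coefficients in the expansions
\[
 z=\delta_{i0}\,w+\sum_\gamma s_{i,\gamma}w^{-\gamma}+\dots,\qquad w=\lambda^{1/k_i},
\]
at the poles. Here $1\le\gamma\le k_0-1$ for $i=0$ and $0\le\gamma\le k_i$ for
$i\ge1$. We have $s_{i,0}=q_i$, and we write $r_i=s_{i,1}$ for $i\ge1$. The
coordinates of \cite{B} are $\pm k_is_{i,k_i-\alpha}$.

The stabilization theorem of \cite{B} says that for fixed $\alpha,\beta$ and
large $K$ the function
\begin{equation}\label{eq: old}
 \frac1{k_ik_j}\,\frac{\p^2F^K}{\p s_{i,k_i-\alpha}\,\p s_{j,k_j-\beta}}
\end{equation}
does not depend on $K$. It involves only $s_{l,\gamma}$ with $\gamma$ bounded.
So the limit sees the two ends of the range of $\gamma$, and loses coordinates
such as $s_{i,k_i/2}$.

To keep them, we let the pole orders and the indices depend on a large integer
$n$. Fix an additive group $\ZZ\subset\Gamma\subset\ZZ[n]$, for example
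$\ZZ+\ZZ n$ or $\ZZ[n]$ itself.

\begin{theorem*}[Theorems~\ref{thm: Frobenius} and \ref{thm: stabilization} below]
Let $\kappa_0,\dots,\kappa_N\in\Gamma$ be non--constant polynomials with
positive leading coefficients, and let $K(n)=(\kappa_0(n),\dots,\kappa_N(n))$.
There is an infinite--dimensional Dubrovin--Frobenius manifold
$\HH_{0,\kappa}$, with flat coordinates $s_{i,\gamma}$ indexed by
$\gamma\in\Gamma$, whose potential $F^\kappa$ has the following property.

Every Taylor coefficient of $F^\kappa$ is a polynomial in $n$. For large $n$ it
equals the corresponding Taylor coefficient of $F^{K(n)}$, up to a remainder.
The remainder is zero if $N=0$. In general its degree in $q_\bullet,r_\bullet$
tends to infinity, and it is exponentially small when the discs
$|z-q_i|\le|r_i|$ are disjoint and lie in $|z|<1$.
\end{theorem*}

For $\Gamma=\ZZ+\ZZ n$ and $\kappa_i=n$ this is the limit of \cite{B}. Already
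for $\kappa_i=2n$ there are new coordinates and new terms in the potential.

\subsection*{Whitham hierarchy}
As in \cite{BDbN,B}, the second derivatives of $F^\kappa$ define a system of
PDEs on one function $f$. There is now a time $t_{i,\alpha}$ for every flat
coordinate, and $\alpha$ runs over an interval in $\Gamma$.

\begin{theorem*}[Theorem~\ref{thm: Lax} and Corollary~\ref{cor: Whitham} below]
These PDEs commute and have the Lax form
$\p\lambda/\p t_{i,\alpha}=\{\Omega_{i,\alpha},\lambda\}$, where $\lambda$ is a
generalized power series with exponents in $\Gamma$. The equations with integer
indices form a closed subsystem, which is the genus zero Whitham hierarchy.
\end{theorem*}

\subsection*{Scaling limit}
There is also a limit that involves all flat coordinates at once and contains
no parameter.

\begin{theorem*}[Theorem~\ref{thm: scaling} below]
Let $N=0$ and $s_{0,\gamma}=k^{-2}\sigma((\gamma+1)/k)$ with $\sigma$
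continuous. Then $k^2F^{(k)}$ converges to an explicit functional $\F(\sigma)$.
It extends to an entire function on $L^2[0,1]$ that solves the WDVV equation.
For $N\ge1$, under a boundary condition and for disjoint discs, the limit is a
sum of $N+1$ copies of $\F$.
\end{theorem*}

\begin{remark}
For $N=0$ the Taylor coefficients of $F^K$ are the genus zero $r$--spin
correlators. They were computed by Pandharipande, Pixton and Zvonkine
\cite{PPZ}, and Cavalieri, Kelly and Silversmith \cite{CKS} gave a piecewise
polynomial formula for them. So for $N=0$ the polynomiality in $n$ follows from
\cite{CKS}, and our contribution in that case is the limiting manifolds and
hierarchies. Other descriptions of $F^K$ are in \cite{D,R,PS}. We derive the
formula we need directly and use it only as a tool.

Keeping indices from the middle of the range is analogous to the mid--ages of
F.~You \cite{Y} for root stacks. The order of a Lax operator was treated as a
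parameter by Khesin and Zakharevich \cite{KZ}. Infinite--dimensional Frobenius
manifolds for the Toda, KP and Whitham hierarchies were built in
\cite{CDM,Ra,MWZ}, and \cite{Ma} matches \eqref{eq: old} with one sector of the
tau--structure of \cite{MWZ}. Those manifolds are not constructed as limits of
the potentials $F^K$. We do not treat coverings of higher genus or dispersive
deformations.
\end{remark}

\section{Hurwitz--Frobenius manifolds with poles of infinite order}

Everything in this section holds for all $\Gamma$. The case $\Gamma=\ZZ$ is the
classical one.

\subsection{Dubrovin--Frobenius manifolds}
Let $n$ be an indeterminate. Order $\ZZ[n]$ by calling a polynomial positive if
its leading coefficient is positive. Call the integers \emph{finite} and the
other elements of $\Gamma$ \emph{infinite}. Note that $\gamma>0$ means
$\gamma\ge1$. Fix $\kappa_0,\dots,\kappa_N\in\Gamma$ with $\kappa_i\ge2$, and put
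\[
 \I=\{(0,\gamma):1\le\gamma\le\kappa_0-1\}\cup
    \{(i,\gamma):i\ge1,\ 0\le\gamma\le\kappa_i\},\qquad \gamma\in\Gamma .
\]
The coordinates are $s_\mu$, $\mu\in\I$. For $i\ge1$ set $q_i=s_{i,0}$,
$r_i=s_{i,1}$, $\eps_i=-1$. Set $q_0=0$, $r_0=1$, $\eps_0=1$. The coordinates
other than $q_i,r_i$ are called \emph{transversal}, and $B$ is the locus where
they vanish. For $1\le i<j$ let $L_{ij}=L_{ji}=\log(q_i-q_j)$, and let
$L_{ii}=\log r_i$.

For a finite set $J\subset\I$ containing all non--transversal indices let
\[
 R_J=\CC(n)\big[s_\mu\ (\mu\in J),\ r_i^{-1},\ (q_i-q_j)^{-1},\ L_{ij}\big].
\]
A \emph{function} is a family of elements of the rings $R_J$, compatible with
setting transversal coordinates to zero. We always compute with a fixed $J$ and
enlarge it when a new derivative is needed. The letters $X,Y,Z,W$ denote finite
linear combinations of the $\p/\p s_\mu$ with constant coefficients.

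We call a function $F$ the potential of a \emph{Dubrovin--Frobenius manifold} if
\begin{itemize}
\item $eXYF=\eta(X,Y)$ is a constant non--degenerate pairing for some constant
vector field $e$,
\item $F$ is quasihomogeneous up to quadratic terms,
\item $F$ satisfies the WDVV equation, and for every $J$ the sums over $\I$ in
this equation have finitely many non--zero terms.
\end{itemize}

\subsection{Hurwitz--Frobenius manifold}
Define $\zeta_i$ by $z=q_i+r_i\zeta_i^{\eps_i}$, so that $\zeta_i=\infty$ at the
$i$-th pole. Let $H_i$ be the ring of Hahn series
$\sum_{\gamma\in\Gamma}c_\gamma\zeta_i^\gamma$ over $R_J$. This means that every
non--empty subset of the support has a largest element. We write
$O(\zeta_i^c)$ for a series with all exponents $\le c$. By Neumann's lemma
\cite{Ne}, any formal power series can be evaluated at finitely many elements
of $O(\zeta_i^{-1})$. In particular $\log(1+h)$ and $(1+h)^c$, $c\in\CC(n)$, are
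defined for $h=O(\zeta_i^{-1})$.

Put $d\zeta_i^\gamma=\gamma\zeta_i^{\gamma-1}d\zeta_i$ and
$\res_i\sum c_\gamma\zeta_i^\gamma d\zeta_i=-c_{-1}$. A prime denotes $d/dz$.
Vector fields act at fixed $z$, so that $X\zeta_0=0$ and
$X\zeta_i^\gamma=\gamma\zeta_i^\gamma(Xr_i+\zeta_iXq_i)/r_i$ for $i\ge1$. They
commute with $d/dz$ and with $h\mapsto\res_ih\,dz$.

Let $\ell_i=\log(z-q_i)$. On $H_i\oplus R_J\ell_i$ there is a unique
skew--symmetric bilinear form with
\[
 \la A,T\ra_i=\res_iA\,dT\qquad\text{for }A\in H_i .
\]
This is the double index of Besser \cite{Be}. Put
$V=\bigoplus_i(H_i\oplus R_J\ell_i)$, $\la\ ,\ \ra=\sum_i\la\ ,\ \ra_i$ and
$\res=\sum_i\res_i$. Vector fields satisfy the Leibniz rule for this form.

Let $\Rat$ be the ring of rational functions with poles in
$\{\infty,q_1,\dots,q_N\}$, embedded in $\bigoplus H_i$ by Laurent expansion.
Let $H_i^\infty\subset H_i$ consist of the series all of whose exponents are
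infinite and positive. We view them as tuples whose other components are zero.
Then
\[
 \A=\Rat\oplus H_0^\infty\oplus\dots\oplus H_N^\infty
\]
is a subring of $\bigoplus H_i$ closed under $d/dz$. By the residue theorem,
$\res h\,dz=0$ for $h\in\A$.

Let $\G\subset V$ be spanned by $\A$ and the elements $\log(z-q_j)$, $j\ge1$.
The latter has component $\ell_j$ at $j$, component $\ell_0+\log(1-q_j/z)$ at
$0$, and component $L_{ij}+\log\big(1+\frac{z-q_i}{q_i-q_j}\big)$ at any other
$i$.

Call $h\in\bigoplus H_i$ \emph{regular} if $h_0=O(\zeta_0^{-1})$ and $h_i=O(1)$
for $i\ge1$. Let $\R$ be the set of regular elements and
$\NN=\R\oplus R_J\ell_0$. Write $\R^2$ for the sums of products of two regular
elements. Then $\R^2\subset\R$, and
\begin{equation}\label{eq: R2}
 \res_ih\,dz=0\qquad\text{for all $h\in\R^2$ and all $i$.}
\end{equation}

\begin{lemma}\label{lem: splitting}
We have $V=\G\oplus\NN$ and $\bigoplus H_i=\A\oplus\R$. Both $\G$ and $\NN$ are
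isotropic and are preserved by $d/dz$ and by vector fields.
\end{lemma}
\begin{proof}
For $T\in V$ let $T_i^+\in\G$ be the sum of the terms of $T_i$ with positive
exponent, together with the constant term if $i=0$ and the logarithmic term if
$i\ge1$. Only finitely many of these exponents are finite, so $T_i^+$ is
defined. Put $T^+=\sum_iT_i^+$. Then $T^-=T-T^+\in\NN$. An element of
$\G\cap\NN$ is a rational function without poles that vanishes at $\infty$, so
it is zero.

Each component of $\NN$ is isotropic by inspection. If $A\in\A$ and $T\in\G$,
then $AT'\in\A$, so $\la A,T\ra=0$. In $\la\log(z-q_i),\log(z-q_j)\ra$ the poles
$i$ and $j$ contribute $-L_{ij}$ and $L_{ij}$, and the others contribute zero.
Invariance follows from the formulas for the derivatives of $\zeta_i^\gamma$.
\end{proof}

We now define the superpotential. For transversal coordinates put
$x_{i,\gamma+\eps_i}=s_{i,\gamma}/r_i$, and let
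\[
 z_i(u)=\delta_{i0}u+\sum_\gamma s_{i,\gamma}u^{-\gamma}
       =q_i+r_iu^{\eps_i}\Big(1+\sum_ax_{i,a}u^{-a}\Big).
\]
Thus $2\le a\le\kappa_0$ for $i=0$ and $1\le a\le\kappa_i-1$ for $i\ge1$. The
equation $z_i(u_i)=z$ has a unique solution $u_i\in H_i$ such that $u_i/\zeta_i$
is a power series in the $x_{i,a}\zeta_i^{-a}$ with constant term $1$. Every
element of $H_i$ is uniquely a Hahn series in $u_i$, and
$\res_iu_i^{\gamma-1}du_i=-\delta_{\gamma,0}$. Put
\[
 \Lambda=(u_i^{\kappa_i})_i,\qquad \lambda=\Lambda^+\in\A,\qquad
 \psi=\lambda-\Lambda\in\R,\qquad w_i=u_i(1+\psi_i/\Lambda_i)^{1/\kappa_i}.
\]
So $w_i=\lambda^{1/\kappa_i}$ at the $i$-th pole. Following \cite{D}, define
\[
 \eta(h,g)=-\res\frac{hg\,dz}{\lambda'}\quad(h,g\in\A),\qquad
 c(X,Y,Z)=-\res\frac{X\lambda\,Y\lambda\,Z\lambda\,dz}{\lambda'},
\]
and $\eta(X,Y)=\eta(X\lambda,Y\lambda)$. For $\Gamma=\ZZ$ the function $\lambda$
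is a point of $\HH_{0,\kappa}$. Since $\psi$ is regular, the $s_\mu$ are then
the flat coordinates of the introduction, and $\eta,c$ are Dubrovin's pairing
and three--point function up to a conventional sign.

\subsection{Flat structure}
Define $S\in V$ by
\[
 S_i=z\Lambda_i-\kappa_i\int z_i(u)u^{\kappa_i-1}du\,\Big|_{u=u_i}.
\]
The integration is termwise with no constant added, and
$\log u_i=L_{ii}-\ell_i+\log(u_i/\zeta_i)$ for $i\ge1$. Then $S'=\Lambda$,
$(S^+)'=\lambda$ and $(S^-)'=-\psi$. Put
\begin{equation}\label{eq: F}
 F=F^\kappa=\frac12\la S^+,S^-\ra-\frac14\sum_{i\ge1}\kappa_is_{i,\kappa_i}^2 .
\end{equation}

\begin{theorem}\label{thm: Frobenius}
The function $F$ is the potential of a Dubrovin--Frobenius manifold
$\HH_{0,\kappa}$. We have $XYZF=c(X,Y,Z)$ and
\[
 \eta\Big(\frac{\p}{\p s_{i,\gamma}},\frac{\p}{\p s_{j,\gamma'}}\Big)
 =\kappa_i\delta_{ij}\delta_{\gamma+\gamma',\kappa_i},\qquad
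 e=-\frac1{\kappa_0}\frac{\p}{\p s_{0,\kappa_0-1}},\qquad
 \deg s_{i,\gamma}=\frac1{\kappa_0}+\frac{\gamma}{\kappa_i}.
\]
The degree of $F$ is $2+2/\kappa_0$.
\end{theorem}

\begin{proof}
\emph{Derivatives of $S$.}
Let $\hat X\in\R$ have components $\sum_\gamma(Xs_{i,\gamma})u_i^{-\gamma}$.
Differentiating $z_i(u_i)=z$ gives $Xu=-\hat Xu'$. Hence
$X\Lambda=-\hat X\Lambda'$ and
\begin{equation}\label{eq: XS}
 XS_i=-\kappa_i\int\hat X_iu^{\kappa_i-1}du .
\end{equation}
This is a combination of $\log u_i$ and positive powers of $u_i$ with constant
coefficients. So $XYS=-\hat Y(XS)'=\hat X\hat Y\Lambda'$. If a series $g$ has
constant coefficients, then $Z(g(u)u')=-(\hat Zg(u)u')'$. By induction,
\begin{equation}\label{eq: higher}
 X_1\cdots X_pS=(-d/dz)^{p-2}\big(\hat X_1\cdots\hat X_p\Lambda'\big),\qquad p\ge2 .
\end{equation}

\emph{The pairing and the unit.}
We have $X\lambda=-\hat X\Lambda'+X\psi$, that is,
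\begin{equation}\label{eq: Xlambda}
 X\lambda=-\hat X\lambda'+\psi_X,\qquad \psi_X=X\psi+\hat X\psi'\in\R .
\end{equation}
Since $1/\lambda'\in\R$, multiplying out gives, modulo $\R^2$,
\begin{align}
 \frac{X\lambda\,Y\lambda}{\lambda'}&\equiv\hat X\hat Y\Lambda',\label{eq: two}\\
 \frac{X\lambda\,Y\lambda\,Z\lambda}{\lambda'}&\equiv
 -\hat X\hat Y\hat Z\Lambda'^2+\hat X\hat Y\hat Z\Lambda'\psi'
 +\Lambda'\big(\hat X\hat Y\,Z\psi+\hat X\hat Z\,Y\psi+\hat Y\hat Z\,X\psi\big).
 \label{eq: three}
\end{align}
By \eqref{eq: R2} and \eqref{eq: two}, $\eta(X,Y)=-\res\hat X\hat Y\,d\Lambda$,
which is the stated pairing. The only non--zero component of $e\Lambda$ is
$u_0'=1+O(z^{-2})$. So $e\lambda=1$ and $c(e,X,Y)=\eta(X,Y)$.

\emph{The potential.}
The series $S_i$ is a combination of positive powers of $u_i$, plus
$s_{i,\kappa_i}(1-\kappa_i\log u_i)$ if $i\ge1$. Among these terms only
$\la1,\log u_i\ra_i=-1$ is a non--zero pairing. With \eqref{eq: XS} this gives
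\[
 \la XS,YS\ra=0,\qquad
 \la S,XS\ra=\sum_{i\ge1}\kappa_is_{i,\kappa_i}Xs_{i,\kappa_i}.
\]
By Lemma~\ref{lem: splitting}, $X\la S^+,S^-\ra=2\la XS,S^-\ra+\la S,XS\ra$.
Therefore
\begin{equation}\label{eq: XF}
 XF=\la XS,S^-\ra .
\end{equation}
Differentiate twice more. By isotropy,
$\la XS,YZS^-\ra=\la YZS,XS^-\ra-\la YZS,XS\ra$. So
\[
 XYZF=\la XYZS,S^-\ra+\la XYS,ZS^-\ra+\la XZS,YS^-\ra+\la YZS,XS^-\ra-\la YZS,XS\ra .
\]
By \eqref{eq: higher} and $(S^-)'=-\psi$, the first, second and last summands
are
\[
 -\res\hat X\hat Y\hat Z\Lambda'\psi'dz,\qquad
 -\res\hat X\hat Y\Lambda'\,Z\psi\,dz,\qquad
 \res\hat X\hat Y\hat Z\Lambda'^2dz .
\]
The other two are permutations of the second. Comparing with \eqref{eq: three}
gives $XYZF=c(X,Y,Z)$.

\emph{WDVV equation.}
For $h\in\A$ write
\[
 h/\lambda'=Q_h-\hat h,\qquad Q_h\in\A,\qquad
 \hat h=\Big(\sum_\gamma h_{i,\gamma}u_i^{-\gamma}\Big)_i\in\R .
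\]
Then $\lambda'\hat h\in\A$, so $hg/\lambda'-\lambda'\hat h\hat g\in\A$ for
$g\in\A$. Using \eqref{eq: R2} to replace $\lambda'$ by $\Lambda'$, we get
\begin{equation}\label{eq: Parseval}
 \eta(h,g)=-\res\hat h\hat g\,d\Lambda
 =\sum_{(i,\gamma)\in\I}\kappa_i\,h_{i,\gamma}\,g_{i,\kappa_i-\gamma}.
\end{equation}
This sum is finite, being a coefficient of a product of Hahn series.

In \eqref{eq: Xlambda} the quotient $\psi_X/\lambda'$ is $O(u_0^{-\kappa_0})$ at
the pole $0$ and $O(u_i^{-\kappa_i-1})$ at the others. So
$(X\lambda)_\mu=Xs_\mu$ for $\mu\in\I$, and hence
$\eta(h,\p\lambda/\p s_{i,\gamma})=\kappa_ih_{i,\kappa_i-\gamma}$. Now
\eqref{eq: Parseval} gives
\begin{equation}\label{eq: WDVV}
 \sum_{(i,\gamma)\in\I}\frac1{\kappa_i}\,
 c\Big(X,Y,\frac{\p}{\p s_{i,\gamma}}\Big)
 c\Big(\frac{\p}{\p s_{i,\kappa_i-\gamma}},Z,W\Big)
 =\eta(X\lambda\,Y\lambda,\,Z\lambda\,W\lambda).
\end{equation}
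The right hand side is symmetric in $X,Y,Z,W$.

\emph{Quasihomogeneity.}
Give $z$ degree $1/\kappa_0$. Then $\zeta_i$ and $u_i$ have degree $1/\kappa_i$,
and $S$ has degree $1+1/\kappa_0$. The logarithms contribute to the Euler
derivative of $F$ only terms quadratic in the $s_{i,\kappa_i}$.
\end{proof}

\subsection{Supplementary facts}
For $h\in\A$ consider the tangent vector $W_h=\sum_{\mu\in\I}h_\mu\,\p/\p s_\mu$.
The sum may be infinite, but $\hat W_h$ is a Hahn series, and
$W_h\lambda=(-\hat W_h\Lambda')^+$. By the proof above, the Frobenius product is
$X\circ Y=W_{X\lambda\,Y\lambda}$.

\begin{proposition}\label{prop: product}
We have $W_h\lambda=h-\lambda'Q_h$. So the algebra of tangent vectors with Hahn
support is $\A/\lambda'\A$, and
\begin{equation}\label{eq: product}
 (X\circ Y)\lambda=X\lambda\,Y\lambda-\lambda'\cdot XYS^+ .
\end{equation}
\end{proposition}
\begin{proof}
The element $h-\lambda'Q_h-W_h\lambda$ lies in $\A$. Modulo $\R$ it equals
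$\lambda'(\hat W_h-\hat h)$. This is regular, because $\hat W_h$ and $\hat h$
have the same coefficients for indices in $\I$. So the element is zero. By
\eqref{eq: two} and \eqref{eq: higher}, $Q_{X\lambda\,Y\lambda}=XYS^+$.
\end{proof}

Next we expand $F$ along $B$. Write
\[
 S_i=\sum_{b\in\Gamma}A_{i,b}\zeta_i^b+\rho_i(\ell_i-L_{ii}),\qquad
 \rho_0=0,\quad\rho_i=\kappa_is_{i,\kappa_i}\ \ (i\ge1).
\]
Let $(y)_m=y(y+1)\cdots(y+m-1)$, with $(y)_{-1}=1/(y-1)$ and
$(y)_{-2}=1/((y-1)(y-2))$. Let $[y]_m=y(y-1)\cdots(y-m+1)$. We omit the index
$i$ when a single pole is involved.

\begin{lemma}\label{lem: A}
The derivative $\p^pA_b/\p x_{a_1}\cdots\p x_{a_p}$ vanishes on $B$ unless
$b=\kappa+\eps-\sum a_j$. In that case it equals
\[
 (-1)^p\,\eps\kappa r\,(\eps b+1)_{p-2},
\]
except that it is zero when $p=1$ and $b=0$.
\end{lemma}
\begin{proof}
On $B$ we have $u=\zeta$ and $\Lambda'=\eps\kappa r^{-1}\zeta^{\kappa-\eps}$.
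For $X=\p/\p x_a$ we have $\hat X=r\zeta^{\eps-a}$. So for $p\ge2$ the product
in \eqref{eq: higher} is $\eps\kappa r^{p-1}y^{\eps b+p-2}$, where
$y=\zeta^\eps=(z-q)/r$. Differentiating $p-2$ times gives the claim. For $p=1$
use \eqref{eq: XS}. For $p=0$ note that $S|_B=r\zeta^{\kappa+\eps}/(\eps\kappa+1)$.
\end{proof}

For integers $b\ge0$ put $\tilde A_{i,b}=A_{i,b}$ and $\phi_{i,b}=\zeta_i^b$,
except that $\tilde A_{i,0}=\rho_i$ and $\phi_{i,0}=\log(z-q_i)$ for $i\ge1$.
For $i<j$ put $G^{ij}_{bc}=\res_j\phi_{i,b}\,d\phi_{j,c}$. This is a function of
$q_\bullet,r_\bullet$ that does not depend on $\kappa$.

\begin{proposition}\label{prop: Taylor}
We have $F=\sum_iF_i+\sum_{i<j}F_{ij}$, where
\begin{align}
 F_{ij}&=\sum_{b,c\in\ZZ_{\ge0}}\tilde A_{i,b}\tilde A_{j,c}G^{ij}_{bc},
 \label{eq: Fij}\\
 F_i&=\frac12\rho_i^2L_{ii}+r_i^2\sum_{p\ge3}\frac1{p!}
 \sum_{a_1+\dots+a_p=2\kappa_i+2\eps_i}C_i(a)\,x_{i,a_1}\cdots x_{i,a_p},
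 \label{eq: Fi}\\
 C_i(a)&=\frac{\eps_i\kappa_i^2}2\sum_I(-1)^{|I|}\big[\eps_ib_I+|I|-2\big]_{p-3},
 \qquad b_I=\kappa_i+\eps_i-\sum_{j\in I}a_j .\label{eq: C}
\end{align}
The last sum is over the subsets $I\subset\{1,\dots,p\}$ with $b_I>0$ or $|I|=1$.
\end{proposition}
\begin{proof}
By isotropy, $\la S^+,S^-\ra=\sum_{i,j}\la S_i^+,S_j\ra_j$. For $i\ne j$ the
$j$-th component of $S_i^+$ lies in the $j$-th component of $\NN$. So this
summand equals $\la S_i^+,S_j^+\ra_j$. Only the poles $i$ and $j$ contribute to
the identity $\la S_i^+,S_j^+\ra=0$, so the summands $(i,j)$ and $(j,i)$ are
equal. Infinite exponents do not contribute to them. This gives \eqref{eq: Fij}.

The summands with $i=j$ give
\[
 F_i=\frac12\sum_{b>0}bA_bA_{-b}+\frac12\rho(\rho L_{ii}-A_0)-\frac{\rho^2}{4\kappa}.
\]
Apply $\p^p/\p x_{a_1}\cdots\p x_{a_p}$ and restrict to $B$. Let $I$ be the set
of derivatives that fall on $A_b$. By Lemma~\ref{lem: A} we need $b=b_I>0$ and
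$b_{I^c}=-b_I$, so $\sum a_j=2\kappa+2\eps$. Empty and one--element sets have
$b_I\ge0$, so $l=|I^c|-2\ge0$. With $y=\eps b_I$, the contribution of $I$ is
\[
 \frac{(-1)^p\eps\kappa^2r^2}2\,y\,(y+1)_{|I|-2}\,(1-y)_l
 =\frac{(-1)^{|I|}\eps\kappa^2r^2}2\,y\,(y+1)_{|I|-2}\,[y-1]_l .
\]
For $p\ge3$ the product $y\,(y+1)_{|I|-2}[y-1]_l$ equals $[y+|I|-2]_{p-3}$. For
$p=2$ the only case is $i\ge1$, $a_1=a_2=\kappa-1$, $I=\emptyset$, and it
cancels $-\rho^2/4\kappa$.

Finally, $-\rho A_0/2$ contributes $(-1)^p(p-3)!\,\eps\kappa^2r^2/2$ for each
$j$ with $a_j=\kappa-1$. This is the term of $r^2C(a)$ with $I=\{j\}$ and
$b_I=0$.
\end{proof}

We say that $(q_\bullet,r_\bullet)$ is \emph{separated} if the discs
$|z-q_i|\le|r_i|$, $i\ge1$, are pairwise disjoint and lie in $|z|<1$. In that
case compute $G^{ij}_{bc}$ as an integral over a circle slightly larger than
the $j$-th disc. On it $|\zeta_i|,|\zeta_j|\le\vartheta$ for some $\vartheta<1$,
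so
\begin{equation}\label{eq: G}
 |G^{ij}_{bc}|\le\mathrm{const}\cdot(1+c)\,\vartheta^{b+c}.
\end{equation}
Also, if we set $\deg q_i=1$ and $\deg r_i=2$ for $i\ge1$, then $G^{ij}_{bc}$ is
homogeneous of degree $b+c$ for $b+c>0$.

\section{Stabilization}

In this section all $\kappa_i$ are infinite. For a large integer $n$ put
$K(n)=(\kappa_0(n),\dots,\kappa_N(n))$, and let $F^{K(n)}$ be the potential
\eqref{eq: F} for the group $\ZZ$.

Let $M$ be a finite list of transversal indices $(i,\gamma)\in\I$, possibly
with repetitions. For large $n$ the pairs $(i,\gamma(n))$ form a list $M(n)$ of
transversal indices of $\HH_{0,K(n)}$. Denote by $F^\kappa_M$ and
$F^{K(n)}_{M(n)}$ the corresponding derivatives restricted to $B$. They are
functions of $q_\bullet,r_\bullet$, so derivatives in those directions are
covered as well.

\begin{theorem}\label{thm: stabilization}
For every $M$ the coefficient $F^\kappa_M$ is a polynomial in $n$. For all
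sufficiently large integers $n$,
\[
 F^{K(n)}_{M(n)}=F^\kappa_M(n)+E_M(n),
\]
where the remainder has the following properties.
\begin{enumerate}
\item $E_M(n)=0$ if $N=0$.
\item For the grading $\deg q_i=1$, $\deg r_i=2$, the remainder is a sum of
homogeneous terms whose degrees tend to infinity with $n$.
\item If $(q_\bullet,r_\bullet)$ is separated, then $E_M(n)=O(\vartheta_1^n)$
for some $\vartheta_1<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We compare the two sides using Proposition~\ref{prop: Taylor}. An equality or
inequality holds in $\Gamma$ if and only if it holds for all large integers
$n$. The coefficient of $F_i$ is determined by finitely many such conditions,
namely $\sum a_j=2\kappa_i+2\eps_i$ and the signs of the $b_I$. Once these are
fixed, it is a polynomial in $\kappa_i$ and the $a_j$. So the contributions of
$F_i$ agree for large $n$ and are polynomial in $n$. This proves (1).

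The term $F_{ij}$ contributes only if $M$ splits into a list $M_i$ at the pole
$i$ and a list $M_j$ at the pole $j$. Put
\[
 b=\kappa_i+\eps_i-\sum_{(i,\gamma)\in M_i}(\gamma+\eps_i)\in\Gamma,
\]
and define $c$ from $M_j$ in the same way. By Lemma~\ref{lem: A}, the
contribution to $F^{K(n)}_{M(n)}$ is a product of three factors: a Taylor
coefficient of $\tilde A_{i,b(n)}$, a Taylor coefficient of $\tilde A_{j,c(n)}$,
and $G^{ij}_{b(n)c(n)}$. There are three cases.

If $b<0$ or $c<0$, the contribution is zero on both sides.

If $b$ and $c$ are finite and non--negative, the same product occurs in
$F^\kappa_M$. The lists $M_i,M_j$ are non--empty, since $\kappa_i,\kappa_j$ are
infinite. So the only denominators coming from Lemma~\ref{lem: A} are the
integers $b,c$, and the product is polynomial in $n$.

If $b,c\ge0$ and one of them is infinite, the product does not occur in
$F^\kappa_M$. Let $E_M(n)$ be the sum of these products over $i<j$. In each of
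them $b(n)+c(n)\ge n/2$ for large $n$. The first two factors are fixed powers of
$r_i,r_j$ times numbers bounded by a power of $n$. Now (2) follows from the
homogeneity of $G^{ij}_{bc}$, and (3) follows from \eqref{eq: G}.
\end{proof}

\begin{corollary}
In $F^\kappa$ one may substitute for $n$ any complex number with all
$\kappa_i(n)\ne0$. This gives a one--parameter family of infinite--dimensional
Dubrovin--Frobenius manifolds over $\CC$.
\end{corollary}
\begin{proof}
For every $J$ the axioms are finite identities between rational functions of
$n$, with poles only at the zeros of the $\kappa_i$.
\end{proof}

\begin{example}
Let $\Gamma=\ZZ+\ZZ n$ and $\kappa_i=mn$.

For $m=1$, Proposition~\ref{prop: Taylor} shows that $F^\kappa$ is a quadratic
form in the coordinates $s_{i,n-\alpha}$. Its second derivatives in them are
$n^2$ times the stable functions \eqref{eq: old}. So this case is the limit of
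\cite{B}.

For $m\ge2$ there are further coordinates $s_{i,jn+l}$ with $0<j<m$ and
$l\in\ZZ$. For example, if $m=2$ and $N=0$, then \eqref{eq: C} gives
\[
 \frac{\p^4F^\kappa}{\p s_{0,n}^2\,\p s_{0,n-1}^2}\Big|_B=-4n^2(n-1).
\]
\end{example}

\begin{example}
The manifolds of the previous example have semisimple points. Suppose that the
only non--zero transversal coordinates are finitely many $s_{i,\kappa_i-\alpha}$
with $\alpha\in\ZZ$. Then $\lambda=\sum_i\zeta_i^{\kappa_i}+\lambda_0$, where
$\lambda_0$ can be any element of $\Rat$. Take $\lambda_0$ non--constant with
simple critical points.

Put $y=\zeta_i^n$ and $\mathbb L_i=\CC(n)((\zeta_i^{-1}))$, so that
$H_i^\infty=y\,\mathbb L_i[y]$. At the pole $i$ the series $\lambda'$ is the
separable polynomial $P_i=c_iy^m+\lambda_0'$ with $c_i\in\mathbb L_i^\times$.
Consider the natural map
\[
 \A/\lambda'\A\longrightarrow\Rat/(\lambda_0')\times\prod_i\mathbb L_i[y]/(P_i).
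\]
It is surjective because $y$ is invertible modulo $P_i$. If $h$ is in the
kernel, then its rational part is $\lambda_0'g$ with $g\in\Rat$, and
$h_i=P_iQ_i$. Then $Q_i|_{y=0}=g$ for all $i$, so $(Q_i)_i\in\A$ and the map is
injective. Thus the tangent algebra is a finite product of fields.
\end{example}

\section{Whitham hierarchy and its extensions}

Now $\kappa$ is again arbitrary. For $(i,\alpha)\in\I$ put
\[
 X_{i,\alpha}=-\frac{\alpha}{\kappa_i}\frac{\p}{\p s_{i,\kappa_i-\alpha}}
 \quad(\alpha>0),\qquad
 X_{i,0}=-\frac1{\kappa_i}\frac{\p}{\p s_{i,\kappa_i}} .
\]
Then $X_{0,1}=e$. By \eqref{eq: XS}, the only non--zero component of
$X_{i,\alpha}S$ is $u_i^\alpha$, or $\log u_i$ if $\alpha=0$. Let
$\Xi_{i,\alpha}\in V$ be obtained from it by replacing $u_i$ with $w_i$. The
difference is regular, so
\[
 \Omega_{i,\alpha}:=X_{i,\alpha}S^+=(w_i^\alpha)^+\quad(\alpha>0),\qquad
 \Omega_{i,0}:=X_{i,0}S^+=-\log(z-q_i).
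\]

Let $f$ depend on times $t_\mu$, $\mu\in\I$. Write $\p_\mu=\p/\p t_\mu$ and
$x=t_{0,1}$. Following \cite{BDbN,B}, consider the system
\begin{equation}\label{eq: PDE}
 \p_\mu\p_\nu f=X_\mu X_\nu F,\qquad
 s_{i,\alpha}=-\frac1\alpha\,\p_x\p_{i,\alpha}f\ \ (\alpha>0),\qquad
 q_i=-\p_x\p_{i,0}f .
\end{equation}
Its right hand sides are formal series in the fields $s_\bullet$. As before, we
check identities between such series on finite sets $J$ of fields and their
$x$--derivatives.

\begin{theorem}\label{thm: Lax}
\begin{enumerate}
\item For all $\mu,\nu\in\I$ we have $X_\mu X_\nu F=\la\Omega_\mu,\Xi_\nu\ra$.
\item The system \eqref{eq: PDE} is compatible: the chain rule expression for
$\p_\tau(X_\mu X_\nu F)$ is a finite sum for every $J$, and it is symmetric in
$\mu,\nu,\tau$.
\item The induced evolution of the fields is
\[
 \p_\mu\lambda=\{\Omega_\mu,\lambda\}
 :=\Omega_\mu'\,\p_x\lambda-\lambda'\,\p_x\Omega_\mu .
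\]
\item Let $\alpha,\beta$ be finite. If $i=j$, assume $\alpha+\beta\le\kappa_0$
for $i=0$ and $\alpha+\beta\le\kappa_i-1$ for $i\ge1$. Then
$X_{i,\alpha}X_{j,\beta}F$ involves only the $s_{l,\gamma}$ with $\gamma$ finite,
and does not depend on $\kappa$, $\Gamma$ or $n$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec: proof}. For $\Gamma=\ZZ$, part (1) is the
familiar expression of the second derivatives through Grunsky coefficients
(cf.\ \cite{D,K,Ma}), and part (4) is the stabilization of \eqref{eq: old}.

\begin{corollary}\label{cor: Whitham}
Let all $\kappa_i$ be infinite. The equations \eqref{eq: PDE} with finite
indices form a closed subsystem. It is the genus zero Whitham hierarchy.
\end{corollary}
\begin{proof}
The subsystem is closed by part (4). In part (1) we may discard the terms of
$w_j$ with infinite exponent. Then $w_j$ becomes the Laurent series inverse to
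\[
 p_j(w)=\delta_{j0}w+\sum_{\gamma\in\ZZ}s_{j,\gamma}w^{-\gamma},
\]
and the $\Omega_{i,\alpha}$ are Krichever's Hamiltonians. For $\beta\ge1$ the
pairing $\la\Omega,w^\beta\ra_j$ is $-\beta$ times the coefficient of
$w^{-\beta}$ in $\Omega(p_j(w))$. For $j\ge1$ the pairing $\la\Omega,\log w\ra_j$
is minus the constant term.

Put $D_j(w)=\sum_{\beta\in\ZZ_{\ge1}}w^{-\beta}\p_{j,\beta}/\beta$ and
$\p_{0,0}=0$. The subsystem becomes
\begin{align*}
 \Omega_{i,\alpha}(p_j(w))&=\delta_{ij}w^\alpha-(\p_{j,0}+D_j(w))\,\p_{i,\alpha}f
 \qquad(\alpha\ge1),\\
 \Omega_{i,0}(p_j(w))&=(\delta_{ij}-\delta_{0j})\log w-(\p_{j,0}+D_j(w))\,\p_{i,0}f .
\end{align*}
These are the Hamilton--Jacobi equations of the Whitham hierarchy
\cite[Section 2]{TT}, up to constants $\log(-1)$ in the $L_{ij}$, which change
only the quadratic part of $F$. By \cite[Theorem 1]{TT} they are equivalent to
the Fay form used in \cite{B}.
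\end{proof}

\begin{remark}
The flows with infinite index act non--trivially on the Whitham fields. For
instance, \eqref{eq: PDE} gives $\p_{0,\alpha}s_{0,1}=\alpha\,\p_xs_{0,\alpha}$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm: Lax}}\label{sec: proof}
(1) Let $X=X_\nu$ and $Y=X_\mu$, with $\nu=(j,\beta)$. Differentiate
\eqref{eq: XF} and use $\la XS,YS\ra=0$:
\[
 XYF=\la XYS,S^-\ra+\la XS,YS^-\ra
    =-\res\hat X\hat Y\Lambda'\psi\,dz+\la\Omega_\mu,XS\ra .
\]
Expanding $w_j=u_j(1+\psi/\Lambda)^{1/\kappa_j}$ gives
\[
 \Xi_\nu-XS=-\hat X\psi+\psi^2\,O(\zeta_j^{-\kappa_j-1}).
\]
For $\beta=\kappa_j$ the last term is absent. We have
$\Omega_\mu'=Y\lambda=-\hat Y\Lambda'+Y\psi$, which is $O(\zeta_j^{\kappa_j+1})$.
So by \eqref{eq: R2},
\[
 \la\Omega_\mu,\Xi_\nu-XS\ra=-\res(\Xi_\nu-XS)\,Y\lambda\,dz
 =-\res\hat X\hat Y\Lambda'\psi\,dz .
\]
This proves (1).

(2) For $\mu=(0,1)$ we have $\Omega_\mu=z$. Then (1) gives
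$eX_{j,\beta}F=\res_jz\,du_j^\beta=-\beta s_{j,\beta}$ for $\beta>0$, and
likewise $eX_{j,0}F=-q_j$. In other words, $eX_\nu F=\eta(X_\nu,s)$. So the
equations \eqref{eq: PDE} with $\mu=(0,1)$ are identities.

Differentiating the other equations in $x$ gives
$\eta(X_\nu,\p_\mu s)=c(X_\mu,X_\nu,\p_xs)$, that is,
\begin{equation}\label{eq: flow}
 \p_\mu s=X_\mu\circ\p_xs .
\end{equation}
Hence $\p_\tau(X_\mu X_\nu F)$ is the finite sum \eqref{eq: WDVV} for the vectors
$X_\mu,X_\nu,X_\tau,\p_xs$. It is symmetric.

(3) Apply \eqref{eq: product} to \eqref{eq: flow}, with $X=X_\mu$ and $Y=\p_xs$.
We have $X\lambda=\Omega_\mu'$ and $XYS^+=\p_x\Omega_\mu$, which gives the Lax
equation.

(4) If $i\ne j$, then $\la\Omega_{i,\alpha},\Xi_{j,\beta}\ra
=\la\Omega_{i,\alpha},\Omega_{j,\beta}\ra_j$, as in the proof of
Proposition~\ref{prop: Taylor}. Each $\Omega_{i,\alpha}$ is the singular part of
$u_i^\alpha$ or $\log u_i$. It is given by a formula in $q_i,r_i$ and the
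$x_{i,a}$ with $a\le\alpha$ that does not contain $\kappa$.

Let $i=j$. We have $w_0/u_0=1+O(\zeta_0^{-\kappa_0-1})$ and
$w_i/u_i=1+O(\zeta_i^{-\kappa_i})$ for $i\ge1$. So in the stated range $w_i$ may
be replaced by $u_i$ in (1). The resulting pairing is a formula in $r_i$ and the
$x_{i,a}$ with $a\le\alpha+\beta$ that does not contain $\kappa$. In the stated
range all these $x_{i,a}$ are among the coordinates. \qed

\section{Scaling limit}

Let $\Delta_p=\{\theta\in[0,1]^p:\theta_1+\dots+\theta_p=2\}$, with the measure
$d\theta_1\cdots d\theta_{p-1}$. Put $V_3=-1$ and
\[
 V_p(\theta)=\frac12\sum_{I\subset\{1,\dots,p\}}(-1)^{|I|}
 \max\Big(1-\sum_{j\in I}\theta_j,\,0\Big)^{p-3},\qquad p\ge4 .
\]
Up to normalization, this is the volume of the space of spatial polygons with
side lengths $\theta_j$ \cite{Ta}; we do not use this fact. Define
\[
 \F(\sigma)=\sum_{p\ge3}\frac1{p!}\int_{\Delta_p}
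 V_p(\theta)\,\sigma(\theta_1)\cdots\sigma(\theta_p).
\]
Define the function $\F_{XY}$ by
$d^3\F_\sigma(X,Y,Z)=\int_0^1\F_{XY}(\theta)Z(\theta)\,d\theta$.

\begin{theorem}\label{thm: scaling}
\begin{enumerate}
\item Let $K=(k,\dots,k)$ and $\sigma_0,\dots,\sigma_N\in C[0,1]$. If $N\ge1$,
assume that $(q_\bullet,r_\bullet)$ is separated and that $\sigma_i(1)=0$ for
all $i$. Put $x_{i,a}=\eps_ik^{-2}\sigma_i(a/k)$. Then
\[
 \lim_{k\to\infty}k^2F^K=\sum_{i=0}^Nr_i^2\,\F(\sigma_i).
\]
\item The functional $\F$ is entire on $L^2[0,1]$ and satisfies the WDVV
equation for the pairing $\int_0^1X(\theta)Y(1-\theta)\,d\theta$. That is, for
all $\sigma,X,Y,Z,W\in L^2[0,1]$ the integral
\[
 \int_0^1\F_{XY}(\theta)\,\F_{ZW}(1-\theta)\,d\theta
\]
is symmetric in $X,Y,Z,W$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $m$ bound all $|\sigma_i|$. By \eqref{eq: Fi},
\begin{equation}\label{eq: Riemann}
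 k^2F_i=\frac{k^2\rho_i^2L_{ii}}2+r_i^2\sum_{p\ge3}\frac{k^{1-p}}{p!}
 \sum_aV_{p,k}(a)\prod_{j=1}^p\sigma_i(a_j/k),\qquad
 V_{p,k}=\eps_i^p\,k^{1-p}C_i .
\end{equation}
From \eqref{eq: C} we get $V_{3,k}=-1$. For fixed $p\ge4$ we get
$V_{p,k}(a)-V_p(a/k)\to0$ uniformly in $a$.

In \eqref{eq: C} we have $0\le b_I\le k+1$ and $p\le2k+2$. So each of the $p-3$
linear factors is at most $5k$ in absolute value, and $|V_{p,k}|\le10^p$. The
inner sum in \eqref{eq: Riemann} has at most $k^{p-1}$ terms, and it is a
Riemann sum for the integral over $\Delta_p$. The $p$-th term of the series is
bounded by $(10m)^p/p!$. By dominated convergence the series tends to
$\F(\sigma_i)$. For $i\ge1$ we also have $k\rho_i=-r_i\sigma_i(1-1/k)\to0$.

It remains to show that $k^2F_{ij}\to0$. Use Lemma~\ref{lem: A} for $b\ge0$.
\begin{itemize}
\item The term of degree $0$ in $A_{i,b}$ occurs only for $b=k+\eps_i$, and it
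is $O(1/k)$.
\item For $b\ge1$ the linear term has absolute value
$|r_i\,\sigma_i(1+(\eps_i-b)/k)|/(kb)$, or is zero.
\item If a term of degree $p\ge2$ occurs, then $b+p\le k+1$. So these terms sum
to at most $|r_i|k^{-2}(2m)^p/p!$ in absolute value.
\end{itemize}
Hence $k\tilde A_{i,b}$ is bounded uniformly in $k$ and $b$, and it tends to
zero for fixed $b$. By \eqref{eq: G} the series $\sum_{b,c}|G^{ij}_{bc}|$
converges. Dominated convergence in \eqref{eq: Fij} finishes the proof.

(2) Apply the Cauchy--Schwarz inequality in two of the variables and
$\|\cdot\|_1\le\|\cdot\|_2$ in the others. This gives
$\int_{\Delta_p}\prod_j|\sigma_j(\theta_j)|\le\prod_j\|\sigma_j\|_2$. Since
$|V_p|\le2^{p-1}$, the $p$-th term of $\F$ comes from a $p$--linear form of norm
at most $2^{p-1}/p!$. So $\F$ is entire, and $\F_{XY}\in L^2$ depends
continuously on $(\sigma,X,Y)$. It is therefore enough to prove the symmetry for
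continuous $\sigma,X,Y,Z,W$.

Take $N=0$ and $x_a=k^{-2}\sigma(a/k)$. Put
\[
 X^{(k)}=k^{-2}\sum_aX(a/k)\frac{\p}{\p x_a},\qquad
 \Phi^k_{XY}(a)=k\,X^{(k)}Y^{(k)}\frac{\p F^{(k)}}{\p x_a}.
\]
Differentiating \eqref{eq: Riemann} shows that $\Phi^k_{XY}(a)$ is a series of
Riemann sums for $\F_{XY}(a/k)$, with one lattice variable fixed. The bounds
from (1) show that $\Phi^k_{XY}$ is bounded uniformly in $k$, and that
$\Phi^k_{XY}(a)-\F_{XY}(a/k)\to0$ uniformly in $a$. By \eqref{eq: WDVV} the sum
\[
 \frac1k\sum_{a=2}^k\Phi^k_{XY}(a)\,\Phi^k_{ZW}(k+2-a)
\]
is symmetric in $X,Y,Z,W$. Let $k\to\infty$.
\end{proof}

\begin{remark}
The functional $\F$ is quasihomogeneous:
$\F(e^{c\theta}\sigma)=e^{2c}\F(\sigma)$ for $c\in\CC$. For $p\ge4$ the kernel
$V_p$ vanishes on the face $\theta_p=1$ of $\Delta_p$, where it is a finite
difference of order $p-1$ of a polynomial of degree $p-3$. So for continuous
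data $\F_{XY}(1)=-\int_0^1X(\theta)Y(1-\theta)\,d\theta$. The unit is therefore
minus the Dirac measure at $\theta=1$, which does not lie in $L^2[0,1]$.
\end{remark}

\end{document}
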